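\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{result}{Result}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\rf}[1]{\noindent #1\par\vspace{0.2cm}}

\begin{document}

\begin{center}
{\LARGE\bf Debt Subordination and The Credit Default Swap Spreads That a Fluctuating Threshold Can Produce\par}
\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In a first passage model with a fluctuating default threshold, one random variable influences both the time of default and the recovery on every class of debt. For lognormal assets, Lee, Wise and Bhansali found numerically that this link lowers credit default swap spreads, most of all for senior debt. We let the assets be any nonnegative continuous martingale and determine which spreads can occur. A default curve and spread curves for $N$ classes of debt come from such a model if and only if an explicit number $J$, computed from the curves, is less than one. In that case we give an asset volatility, in closed form, that fits all classes at all maturities. A criterion of the same kind holds for the full joint distribution of default time and recovery. We also prove that the spread reductions are always ordered by seniority, that every strictly ordered pattern occurs, and we find sharp bounds on each spread when the default curve and the threshold distribution are both fixed.
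\end{abstract}

\section{Introduction}

Structural models of credit risk derive default from the value of a firm's assets [Merton (1974)]. In their first passage form, the firm defaults when its assets first reach a threshold [Black and Cox (1976)]. The assets left at that moment are a fraction $R$ of the total debt, so an uncertain threshold and an uncertain total recovery are the same thing [Pan (2001), Finkelstein et al.\ (2002)]. When the threshold is independent of the assets, default probabilities depend on the assets only through their running minimum [Giesecke (2006)].

Lee, Wise and Bhansali (2002) divided the total recovery among several classes of debt by absolute priority. A high threshold then means both an early default and a high recovery. For geometric Brownian assets and a particular distribution of $R$, they found numerically that this correlation lowers the par spreads of credit default swaps, and that the reduction is greatest for the most senior class. They raised the possibility that the very small senior spreads reveal a defect of the whole approach. They also noted that the sign of the correlation is opposite to the one suggested by the data.

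Later work has gone in two directions. First passage models can now be calibrated exactly to a default curve by running the assets on a deterministic clock [Overbeck and Schmidt (2005), Vrins and Brigo (2026)], and random thresholds have been used to fit the spreads of a single class [Brigo and Tarenghi (2005)]. Separately, senior and junior prices have been used to estimate recoveries [Unal, Madan and G\"untay (2003), Schl\"afer and Uhrig-Homburg (2014)]. Doshi (2011) finds that expected recovery can either fall or rise with the time of default. The exact structural calibrations known to us match the distribution of the default time alone. They do not say whether the assets left at default can also account for the spreads of the different classes.

The purpose of this paper is to answer that question. From a default curve and $N$ spread curves we form a number $J$, given in equation (\ref{J}). The curves are produced by continuous martingale assets and an independent threshold if and only if $J<1$, and the required volatility is explicit. Lognormal assets on a deterministic clock can only reach curves for which $J$ equals the cumulative default probability, which is its smallest possible value. We also prove the two findings of Lee, Wise and Bhansali for all asset dynamics and threshold distributions, and show that they are sharp. The sign and the ordering of the spread reductions are universal, but their size is not.

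The main step is to construct a continuous martingale whose running minimum has a prescribed distribution at every time. The problem for one time goes back to Rogers (1993) and Vallois (1994). Spoida (2014) treats finitely many barriers and maturities, and points out the difficulty of interpolating in time. Brunick and Shreve (2013) and Hambly, Mariapragassam and Reisinger (2016) obtain a volatility depending on the running extremum from a process that is already given. Here the existence of a process is the point at issue. We write down a joint distribution for the assets and their minimum, read off a volatility in the manner of Dupire (1994), and apply the superposition principle of Figalli (2008) and Trevisan (2016).

\section{Credit Default Swaps With General Asset Dynamics}

We fix a horizon $T$ and take the total debt as the unit of value. A {\it threshold model} consists of a nonnegative continuous martingale $V_t$, $0\le t\le T$, with $V_0=v>1$, and a random variable $R\in[0,1]$ independent of $V$. The model of Lee, Wise and Bhansali is the case $dV_t=\sigma V_t\,dW_t$. We write $\av{\cdot}$ for the average over the distribution $P$ of $R$. Default occurs at the first time $\tau$ at which $V_t\le R$. With
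\begin{equation}
m_t=\min_{s\le t}V_s,\qquad F(t,x)=\Pr(m_t\le x),
\end{equation}
the cumulative default probability is $P_D(t)=\av{F(t,R)}$. Optional stopping at the hitting time of a level $x<v$ gives $E[V_t;\,m_t\le x]=xF(t,x)$. Since $E[V_T]=v>1$, it follows that
\begin{equation}\label{less}
F(T,1)<1 .
\end{equation}

There are $N$ classes of debt, in descending order of seniority, with sizes $D_i>0$ that add up to one. Put $k_0=0$ and $k_i=D_1+\dots+D_i$. Under absolute priority the fraction lost by class $i$ is
\begin{equation}
L_i(R)=\min\left\{1,\frac{(k_i-R)^+}{D_i}\right\}.
\end{equation}
We also set $L_0=0$ and $L_{N+1}=1$. The expected loss by time $t$ is $\Lambda_i(t)=\av{L_i(R)F(t,R)}$, so that $\Lambda_0=0$ and $\Lambda_{N+1}=P_D$. Let the discount factor $B(t)$ be deterministic, positive, continuous and nonincreasing. With continuous premium payments the par spread of maturity $t$ is
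\begin{equation}\label{spread}
c_i(t)=\frac{1}{A(t)}\int_0^tB\,d\Lambda_i,\qquad A(t)=\int_0^tB(s)\,(1-P_D(s))\,ds .
\end{equation}
Given the default curve, the curves $c_i$ and $\Lambda_i$ determine each other, because $d\Lambda_i=d(c_iA)/B$.

Let $c_i^0$ be the spread obtained by ignoring the correlation, that is, by replacing $L_i(R)$ with $\av{L_i}$. When $c_i^0>0$, an integration by parts gives
\begin{equation}\label{rho}
\rho_i\equiv\frac{c_i}{c_i^0}=\frac{\av{L_iu}}{\av{L_i}\av{u}},\qquad
u(x)=B(t)F(t,x)+\int_0^tF(s,x)\,(-dB(s)).
\end{equation}
The function $u$ is nondecreasing. To compare such averages we use an identity familiar from the theory of total positivity [Karlin (1968)],
\begin{equation}\label{tp}
\av{f}\av{gu}-\av{g}\av{fu}=\iint_{x<x'}[u(x')-u(x)]\,[f(x)g(x')-f(x')g(x)]\,P(dx)P(dx').
\end{equation}
It follows by writing the left side as a double integral and symmetrizing. For $f=L_i$ and $g=L_{i+1}$ the second bracket is nonnegative. Indeed, either $L_i(x')=0$, or $x<x'<k_i$ and the bracket equals $L_i(x)-L_i(x')$. Hence $\rho_i\le\rho_{i+1}$, and $\rho_{N+1}=1$. This proves the following.

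\begin{result}\label{order}
In every threshold model, and at every maturity for which $c_1^0>0$,
\begin{equation}
\rho_1\le\rho_2\le\dots\le\rho_N\le1 .
\end{equation}
\end{result}

This ordering involves $P$, which prices do not reveal. To get a restriction on prices alone we take differences between adjacent classes,
\begin{equation}
h_j=L_{j+1}-L_j,\qquad q_j(t)=\Lambda_{j+1}(t)-\Lambda_j(t),\qquad 0\le j\le N .
\end{equation}
The $h_j$ are the piecewise linear tent functions with $h_j(k_l)=\delta_{jl}$, and they add up to one. Since $q_j(t)=E[h_j(R);\,\tau\le t]$, the $q_j$ are nondecreasing in any model that respects absolute priority. We call a default curve and $N$ spread curves {\it admissible} if their $q_j$ are nondecreasing, absolutely continuous, zero at $t=0$ and positive for $t>0$. For admissible curves define
\begin{equation}\label{J}
M_j=\sup_{0<t\le T}\frac{q_{j-1}(t)}{q_j(t)},\qquad
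w_j=q_N(T)\prod_{i=j+1}^NM_i,\qquad
J=\sum_{j=0}^Nw_j .
\end{equation}
The value $J=\infty$ is allowed.

Suppose that the curves come from a threshold model, and apply (\ref{tp}) with $f=h_{j-1}$, $g=h_j$ and $u=F(t,\cdot)$. If $h_{j-1}(x')h_j(x)>0$, then $k_{j-1}<x<x'<k_j$, and on that interval $h_{j-1}$ decreases while $h_j$ increases. So the second bracket is again nonnegative, and $\av{h_{j-1}}q_j(t)\ge\av{h_j}q_{j-1}(t)$ for all $t$. Therefore $\av{h_{j-1}}\ge M_j\av{h_j}$. We also have $q_N(T)\le\av{h_N}F(T,1)$. Descending from $j=N$ gives $w_j\le\av{h_j}F(T,1)$, and summing over $j$ gives
\begin{equation}\label{nec}
J\le F(T,1).
\end{equation}
By (\ref{less}), the condition $J<1$ is necessary.\footnote{Inequality (\ref{nec}) does not use the martingale property. Curves with $J>1$ are thus excluded for every continuous asset process independent of the threshold, whatever its drift.}

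Taking $t=T$ in the suprema shows that $w_j\ge q_j(T)$, so $J\ge P_D(T)$. Lognormal models always give equality. Let $\log V$ be a Brownian motion with constant drift $\alpha$, run on a deterministic clock. In clock time $s$ the hitting time of $x$ has density
\[
n(s,x)=\frac{b}{\sqrt{2\pi s^3}}\exp\left(-\frac{(b+\alpha s)^2}{2s}\right),\qquad b=\log(v/x).
\]
For $s<s'$ the ratio $n(s,x)/n(s',x)$ increases with $x$. Use this ratio for $u$ in (\ref{tp}), with $n(s',x)P(dx)$ in place of $P(dx)$. It follows that $\av{h_{j-1}n(s,R)}/\av{h_jn(s,R)}$ is nondecreasing in $s$. The ratio $q_{j-1}/q_j$ of the time integrals is then nondecreasing too. Each supremum in (\ref{J}) is attained at $T$, and $J=P_D(T)$. Curves with $P_D(T)<J<1$ need a different asset process.

\section{Assets With a Prescribed Running Minimum}

In this section $F$ is given and $V$ is to be found. We write
\begin{equation}
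F(t,x)=\exp\left(-\int_x^v\lambda(t,\xi)\,d\xi\right),\qquad 0<t\le T,\quad 0\le x\le v,
\end{equation}
where $\lambda$ is a Borel function, locally integrable on $(0,v]$ for each $t$. A dot denotes a time derivative, and $\gamma=\dot F/F$. We assume that there are a constant $\eps>0$ and a Borel function $\theta(t,x)>0$ such that, for almost every $x\in(0,v)$:
\begin{itemize}
\item[(A)] $\lambda(t,x)\ge2\eps$ for all $t$, and $F(t,x)\to0$ as $t\downarrow0$.
\item[(B)] $F$, $\lambda$ and $\theta$ are locally absolutely continuous in $t\in(0,T]$, and for almost every $t$
\begin{equation}\label{theta}
\dot\theta\ge0,\qquad \dot\theta+\frac{\theta\,(\dot\lambda)^+}{4\eps}\le\gamma .
\end{equation}
\end{itemize}
In each application we will exhibit $\theta$. For $y\ge0$ put
\begin{equation}
\mu=\lambda-\eps,\qquad z=\frac{\mu y}{\theta+\mu y},
\end{equation}
and for $0<x<v$ and $y>0$ define the variance rate
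\begin{equation}\label{vol}
a(t,x,y)=\frac{2\left[\gamma-\dot\theta z^2-\theta z(1-z)\dot\lambda/\mu\right]}
{\left[\eps+\mu(1-z)^2\right]^2+2\mu^2(1-z)^3/\theta}.
\end{equation}
Set $a=0$ for all other $(x,y)$, and also on the null set of $(t,x)$ excluded in (A) and (B). Since $\mu\ge\eps$, $z^2\le1$ and $z(1-z)\le1/4$, condition (\ref{theta}) gives $a\ge0$.

\begin{result}\label{build}
Under (A) and (B) the equation
\begin{equation}\label{sde}
dV_t=\sqrt{a(t,m_t,V_t-m_t)}\;dW_t,\qquad V_0=v,
\end{equation}
has a weak solution which is a nonnegative, continuous, square integrable martingale and satisfies $\Pr(m_t\le x)=F(t,x)$ for all $0<t\le T$ and $0\le x\le v$.
\end{result}

To prove this we first choose a joint distribution for the minimum $x$ and the distance $y$ of the assets above it. Let
\begin{equation}
C(t,x,y)=F(t,x)\,e^{-\eps y-\theta z}.
\end{equation}
Differentiation gives
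\[
\partial_y(\theta z)=\mu(1-z)^2,\qquad
\partial_y^2(\theta z)=-\frac{2\mu^2(1-z)^3}{\theta},\qquad
\partial_t(\theta z)=\dot\theta z^2+\theta z(1-z)\frac{\dot\lambda}{\mu}.
\]
Thus $\partial_y^2C/C$ is the denominator in (\ref{vol}), and almost everywhere
\begin{equation}\label{C}
\partial_y^2C>0,\qquad \dot C=\tfrac12a\,\partial_y^2C,\qquad
C|_{y=0}=F,\qquad \partial_yC|_{y=0}=-\partial_xF .
\end{equation}
Both $C$ and $\partial_yC$ vanish as $y\to\infty$. Moreover $C\le Fe^{-\eps y}$, so $C(t,x,y)=\int_0^t\dot C\,ds$.

For $t>0$ let $\nu_t$ be the measure with density $\partial_y^2C$ on $(0,v)\times(0,\infty)$ and an atom of mass $F(t,0)$ at $(0,0)$. Since $\int_0^\infty\partial_y^2C\,dy=\partial_xF$, this is a probability measure whose $x$ marginal has distribution function $F(t,\cdot)$. Let $\nu_0$ be the unit mass at $(v,0)$. By (\ref{C}),
\begin{equation}\label{int}
\int_0^T\!\!\int(1+y^2)\,a\,d\nu_t\,dt=2\int_0^v\!\!\int_0^\infty(1+y^2)\,C(T,x,y)\,dy\,dx<\infty .
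\end{equation}

Next we derive a forward equation for $\nu_t$. The boundary at $y=0$ is removed by using the coordinates $V=x+y$ and $Z=y^2$. Let $f(V,Z)$ be twice continuously differentiable with compact support, and let $\psi(x,y)=f(x+y,y^2)$. Then $\partial_x\psi=\partial_y\psi$ at $y=0$, so two integrations by parts give
\[
\int_0^\infty\psi\,\partial_y^2C\,dy=\partial_x\left[\psi(x,0)F(t,x)\right]+\int_0^\infty C\,\partial_y^2\psi\,dy .
\]
Integrate over $x$. The boundary term at $x=0$ cancels against the atom, and we obtain
\begin{equation}\label{fp}
\int\psi\,d\nu_t-\psi(v,0)=\int_0^v\!\!\int_0^\infty C\,\partial_y^2\psi\,dy\,dx
=\int_0^t\!\!\int\tfrac12a\,\partial_y^2\psi\,d\nu_s\,ds .
\end{equation}
In the new coordinates $\frac12a\,\partial_y^2\psi$ equals
\begin{equation}
{\cal L}_tf=\tfrac12a\left(f_{VV}+4\sqrt Z\,f_{VZ}+4Z\,f_{ZZ}\right)+a\,f_Z ,
\end{equation}
where $a$ is evaluated at $(t,V-\sqrt Z,\sqrt Z)$ and all coefficients are zero for $Z\le0$. So the images of the $\nu_t$ solve the forward equation for ${\cal L}_t$ on the whole plane. Equation (\ref{fp}) also shows that these probability measures are weakly continuous on $[0,T]$.

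The superposition principle [Trevisan (2016), Theorem 2.5] states the following. Suppose that a weakly continuous curve of probability measures on $\mathbb R^d$, indexed by $[0,T]$, solves the forward equation of a diffusion operator in the weak sense. Suppose that the drift and the nonnegative definite diffusion matrix are Borel, and integrable in space and time against these measures. Then the martingale problem for the operator has a solution with continuous paths and with these measures as its marginals. Equation (\ref{int}) supplies the integrability.

We therefore have a continuous process $(V_t,Z_t)$ that starts at $(v,0)$ and has the chosen marginals. Both components are nonnegative, since this holds at rational times. The component $V$ is a local martingale with quadratic variation $\int a\,dt$, and by (\ref{int}) it is a square integrable martingale. Put $Y=\sqrt Z$. The local martingale $Z-\int a\,dt-2\int Y\,dV$ has zero quadratic variation, so
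\begin{equation}
dZ=2Y\,dV+a\,dt .
\end{equation}

It remains to show that $V-Y$ is the running minimum of $V$. For $\delta>0$ Ito's lemma gives
\begin{equation}
\sqrt{Z_t+\delta}-\sqrt\delta=\int_0^t\frac{Y\,dV}{\sqrt{Z+\delta}}+\int_0^t\frac{\delta\,a\,ds}{2(Z+\delta)^{3/2}} .
\end{equation}
Recall that $a=0$ when $Y=0$. By dominated convergence and Doob's inequality, along a sequence $\delta\downarrow0$ the first integral converges almost surely to $V_t-v$, uniformly in $t$. The second integral then converges uniformly to $K_t=Y_t-V_t+v$. Hence $K$ is continuous and nondecreasing, with $K_0=0$. It is constant on any compact time interval on which $Y>0$, since there the integrand is at most a constant times $\delta a$.

Thus $Y=(V-v)+K\ge0$, and $K$ increases only when $Y=0$. By Skorokhod's reflection lemma [Revuz and Yor (1999), Lemma VI.2.1], these properties force $K_t=\max_{s\le t}(v-V_s)=v-m_t$. So $m_t=V_t-Y_t$, which has distribution function $F(t,\cdot)$. Finally, a continuous martingale with quadratic variation $\int a\,dt$ can be written in the form (\ref{sde}) on an extension of the probability space. This completes the proof of Result \ref{build}.

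\section{The Attainable Spreads}

Result \ref{build} lets us prescribe the hitting probabilities of all the levels $k_j$ at once. Put $k_{N+1}=v$, $D_{N+1}=v-1$ and $F_{N+1}=1$. Let $F_0,\dots,F_N$ be nondecreasing, absolutely continuous functions on $[0,T]$ that vanish at $t=0$ and nowhere else. Suppose that for some $\eps>0$
\begin{equation}\label{gap}
F_{j-1}(t)\le e^{-2\eps D_j}F_j(t),\qquad 1\le j\le N+1 .
\end{equation}
For $x=k_{j-1}+sD_j$ with $0<s\le1$ choose
\begin{equation}\label{interp}
F(t,x)=F_{j-1}(t)^{1-s}F_j(t)^s,\qquad \theta=2\eps sD_j .
\end{equation}
Then $\lambda=D_j^{-1}\log(F_j/F_{j-1})\ge2\eps$, and (A) holds. With $\gamma_j=\dot F_j/F_j\ge0$ we have $\gamma=(1-s)\gamma_{j-1}+s\gamma_j$ and $\dot\lambda=(\gamma_j-\gamma_{j-1})/D_j$. Hence $\theta(\dot\lambda)^+/(4\eps)\le s\gamma_j/2\le\gamma$. Since $\dot\theta=0$, (B) holds as well. The martingale (\ref{sde}) therefore has $\Pr(m_t\le k_j)=F_j(t)$ for every $j$.

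Now take admissible curves with $J<1$. For all small $\eps>0$,
\begin{equation}\label{Jeps}
J_\eps\equiv\sum_{j=0}^Nw_je^{2\eps(1-k_j)}\le e^{-2\eps(v-1)} .
\end{equation}
Let $R$ equal $k_j$ with probability $p_j$, and prescribe the hitting probabilities $F_j$, where
\begin{equation}\label{pj}
p_j=\frac{w_je^{2\eps(1-k_j)}}{J_\eps},\qquad F_j(t)=\frac{q_j(t)}{p_j}.
\end{equation}
Since $p_{j-1}/p_j=M_je^{2\eps D_j}$, condition (\ref{gap}) holds for $j\le N$. For $j=N+1$ it follows from $F_N(T)=J_\eps$ and (\ref{Jeps}). In the resulting model $\av{h_j(R)F(t,R)}=p_jF_j(t)=q_j(t)$, so all the curves are reproduced. Also $F(T,1)=J_\eps$, which tends to $J$ as $\eps\downarrow0$. Together with (\ref{less}) and (\ref{nec}) this proves our main result.

\begin{result}\label{main}
Fix any $v>1$. An admissible default curve and $N$ spread curves on $[0,T]$ are produced by a threshold model if and only if $J<1$. In that case a model is given by (\ref{sde}), (\ref{interp}) and (\ref{pj}). The number $J$ is the infimum, over all models producing the curves, of the probability that the assets fall to the face value of the debt by time $T$.
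\end{result}

The criterion does not depend on $v$. If the $q_j$ are specified only at finitely many dates ending at $T$, it holds with each supremum replaced by a maximum over those dates. Necessity is proved as before, and linear interpolation in time does not increase the $M_j$.

The threshold in (\ref{pj}) takes finitely many values. Continuously distributed recoveries can be treated by prescribing the spreads of arbitrarily thin classes, or equivalently the whole joint distribution
\begin{equation}\label{joint}
\Pr(\tau\le t,\ R\in dx)=q(t,x)\,dx,\qquad 0<t\le T .
\end{equation}
We assume that $q$, $\partial_xq$, $\dot q$ and $\partial_x\dot q$ are continuous on $(0,T]\times(0,1]$, that $\dot q>0$ there, and that $q(t,x)\to0$ as $t\downarrow0$. The counterpart of (\ref{J}) is
\begin{equation}\label{Jc}
\ell(x)=\sup_{0<t\le T}\left[-\partial_x\log q(t,x)\right],\qquad
w(x)=q(T,1)\exp\int_x^1\ell(\xi)\,d\xi,\qquad
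J=\int_0^1w(x)\,dx .
\end{equation}
The function $\ell$ is lower semicontinuous and locally bounded below, so the integrals are defined, though they may be infinite.

\begin{result}\label{cont}
Fix any $v>1$. The joint distribution (\ref{joint}) is produced by a threshold model if and only if the number $J$ in (\ref{Jc}) is less than one. The threshold can then be given a positive continuous density on $(0,1]$, with assets of the form (\ref{sde}).
\end{result}

Suppose first that a model exists, so that $F(t,x)P(dx)=q(t,x)\,dx$. Since $q>0$ and $F$ is monotone in $x$, we have $F(t,x)>0$ for all $t,x>0$. On $(0,1]$ the measure $P$ thus has the density $p=q(T,\cdot)/F(T,\cdot)$. For each $t$ the relation $q(t,x)=p(x)F(t,x)$ holds almost everywhere, and by right continuity it holds throughout $(0,1)$. So $\log p$ has locally finite variation there, and as measures
\[
-d\log p=-\partial_x\log q(t,x)\,dx+d_x\log F(t,x)\ \ge\ -\partial_x\log q(t,x)\,dx .
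\]
The singular part of the left side is therefore nonnegative. Taking the supremum over a countable dense set of $t$ shows that the density of its absolutely continuous part is at least $\ell$. Integration over $(x,1)$ gives $p(x)\ge p(1-)\exp\int_x^1\ell\ge w(x)/F(T,1)$. Since $\int p\le1$, we get $J\le F(T,1)<1$.

Conversely, let $J<1$. Then $\ell$ is locally integrable on $(0,1]$. Choose $\eps>0$ so small that $J_\eps\equiv\int_0^1w(x)e^{2\eps(1-x)}dx\le e^{-2\eps(v-1)}$, and give $R$ the density $p(x)=w(x)e^{2\eps(1-x)}/J_\eps$. Put $F=q/p$ for $0<x\le1$, and continue it by
\begin{equation}\label{ext}
F(t,x)=F(t,1)^{(v-x)/(v-1)},\qquad 1\le x\le v .
\end{equation}
On $(1,v)$ we have $\lambda\ge2\eps$ because $F(t,1)\le J_\eps$. Also $\dot\lambda\le0$ there, so $\theta=1$ satisfies (\ref{theta}). On $(0,1)$ we have $\lambda=\partial_x\log q+\ell+2\eps\ge2\eps$. The functions $\gamma=\dot q/q>0$ and $\dot\lambda=\partial_x\gamma$ are continuous, and we set
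\begin{equation}
\theta(t,x)=\int_0^tds\,\min_{s\le r\le T}\frac{\gamma(r,x)}{1+T|\dot\lambda(r,x)|/(4\eps)} .
\end{equation}
The integrand is positive and nondecreasing in $s$, so $0<\theta\le T\dot\theta$. It follows that
\[
\dot\theta+\frac{\theta|\dot\lambda|}{4\eps}\le\dot\theta\left(1+\frac{T|\dot\lambda|}{4\eps}\right)\le\gamma .
\]
Result \ref{build} applies, and the relation $pF=q$ completes the proof of Result \ref{cont}.

In the remainder of this section we return to the size of the spread reductions. Fix a nondecreasing, absolutely continuous default curve with $P_D(0)=0$ and $0<P_D(t)<1$ on $(0,T]$. If $P$ has a positive density on $(0,1)$, define $x_t$ by $\Pr(R>x_t)=P_D(t)$. Let $c_i^-$ be the spread (\ref{spread}) computed from
\begin{equation}
\Lambda_i^-(t)=\av{L_i(R)\,{\bf 1}_{R>x_t}} .
\end{equation}
This is the spread when defaults occur strictly in order of decreasing threshold.

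\begin{result}\label{sharp}
(i) For any numbers $0<\rho_1<\dots<\rho_N<1$ there is a threshold model with the given default curve in which $c_i=\rho_ic_i^0$ for all classes and all maturities.

(ii) Fix in addition a distribution $P$ with a positive density on $(0,1)$. Every threshold model with this $P$ and this default curve has $c_i^-(t)\le c_i(t)\le c_i^0(t)$. For given $i$ and $t$, every value strictly between the bounds occurs.
\end{result}

For (i), put $\rho_{N+1}=1$ and take $0<\eta<1$. Let $S_0=0$ and $S_i=\eta^{N+1-i}$ for $1\le i\le N+1$, and let $R=k_j$ with probability $p_j=S_{j+1}-S_j$. Then $\av{L_i}=S_i$. Choose
\[
F_j(t)=f_jP_D(t),\qquad f_0=\rho_1,\qquad f_j=\frac{\rho_{j+1}-\eta\rho_j}{1-\eta}\quad(1\le j\le N).
\]
As $\eta\to0$ we have $f_j\to\rho_{j+1}$. For small $\eta$, then, $0<f_0<\dots<f_N<1/P_D(T)$, and (\ref{gap}) holds for some $\eps>0$. The sum $\Lambda_i=\sum_{j<i}p_jF_j$ telescopes to $\rho_iS_iP_D$. For $i=N+1$ this is the given default curve, and for $i\le N$ it says that $c_i=\rho_ic_i^0$.

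In (ii) the upper bound is Result \ref{order}. For the lower bound, note that
\[
[L_i(x)-L_i(x_t)]\,[F(t,x)-{\bf 1}_{x>x_t}]\ge0,
\]
and that the second factor has average zero. Hence $\Lambda_i\ge\Lambda_i^-$ at all times. Since
\begin{equation}\label{parts}
A(t)c_i(t)=B(t)\Lambda_i(t)+\int_0^t\Lambda_i\,(-dB),
\end{equation}
we get $c_i\ge c_i^-$. To reach the intermediate values take $\beta>0$ and
\begin{equation}
F(t,x)=\frac1{1+e^{\beta(b(t)-x)}},\qquad 0\le x\le1,
\end{equation}
continued by (\ref{ext}). Here $b(t)$ is fixed by $\av{F(t,R)}=P_D(t)$. By the implicit function theorem it is a smooth function of $\beta$ and $P_D(t)$. It decreases as $P_D(t)$ increases, and tends to infinity as $t\downarrow0$. On $(0,1)$ we have $\lambda=\beta(1-F)$, which is nonincreasing in $t$ and at least $\beta(1-F(T,1))$. So (A) and (B) hold with $\theta=1$ and a small $\eps$.

As $\beta\to0$ the variation of $F$ over $[0,1]$ tends to zero, so $F(t,x)\to P_D(t)$. As $\beta\to\infty$, any limit point $b_*\in[-\infty,\infty]$ of $b(t)$ satisfies $\Pr(R>b_*)=P_D(t)$, so $F(t,x)\to{\bf 1}_{x>x_t}$ for $x\ne x_t$. By dominated convergence in (\ref{parts}), $c_i(t)$ is continuous in $\beta$ and has the limits $c_i^0(t)$ and $c_i^-(t)$. This proves (ii).

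\section{Numerical Examples}

Lee, Wise and Bhansali consider a firm with $v=2$, $D_1=0.5$, $D_2=0.1$ and $D_3=0.4$. They report a five year default probability of $23\%$ and an average recovery of $32\%$ on the second class. For the senior five year spread they find $c_1=29$ bp, against $c_1^0=57$ bp. The second class recovers nothing unless $R>0.5$, so their figures imply $\Pr(R>0.5)\ge0.32>0.23$. Hence $x_t>0.5$ for the first five years, and $c_1^-=0$. By Result \ref{sharp}, their threshold distribution and their entire default curve are consistent with any senior spread strictly between $0$ and $57$ bp. The value $29$ bp depends on the assumption of constant volatility.

Next suppose that the expected recovery of each class, given default, does not depend on the default time, as in the usual reduced form model. The ratios $q_{j-1}/q_j$ are constant, and $J=P_D(T)$. All such admissible curves with $P_D(T)<1$, including flat spread curves, are reproduced exactly by a threshold model.

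Now let early defaults have low recoveries. Take two classes and $T=5$ years, with one fifth of $P_D(T)$ falling in the first year. Let the expected senior and junior recoveries be $30\%$ and $5\%$ for a default in the first year, and $60\%$ and $20\%$ afterwards. In units of $P_D(T)$,
\[
(q_0,q_1,q_2)=(0.14,\,0.05,\,0.01)\ \mbox{ at }t=1,\qquad
(q_0,q_1,q_2)=(0.46,\,0.37,\,0.17)\ \mbox{ at }t=5 .
\]
Thus $M_1=2.8$, $M_2=5$ and $J=0.17\,(1+5+14)\,P_D(T)=3.4\,P_D(T)$. No lognormal model on a deterministic clock produces these curves, whatever the threshold distribution. A threshold model produces them exactly when $P_D(T)<5/17$. They are attainable for a five year default probability of $23\%$, and unattainable for $30\%$.

As an example with continuously distributed recovery, take $0\le\kappa<1$ and the joint density
\[
\dot q(t,x)=\frac{P_D(T)}{T}\left[1+\kappa\left(\frac{2t}{T}-1\right)(2x-1)\right].
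\]
Here $q(t,x)=P_D(T)\,(t/T)\,[1-\kappa(1-t/T)(2x-1)]$. The supremum in (\ref{Jc}) is approached as $t\downarrow0$, and $\ell(x)=2\kappa/[1-\kappa(2x-1)]$. This gives $J=P_D(T)/(1-\kappa)$, so a threshold model exists exactly when $\kappa+P_D(T)<1$.

\section{Conclusion}

We have characterized the admissible default and spread curves that arise when continuous martingale assets hit an independent random threshold and the remaining value is divided by absolute priority. For any number of classes, and for a smooth joint distribution of default time and recovery, the only restriction is $J<1$. When it holds, the variance rate (\ref{vol}) gives an exact fit.

The correlation studied by Lee, Wise and Bhansali never raises a spread, and its relative effect is always greatest for the most senior debt. Its size, however, can be made arbitrarily small without changing the default curve or the threshold distribution. Recoveries that rise with the time of default are also possible. For a given pattern of default times and recoveries, $J$ is proportional to the default probability, so the restriction is strongest for distressed firms. Curves with $J>1$ require a departure from the framework, such as jumps in the assets, a threshold that moves in time, or the dependence between volatility and threshold suggested by those authors.

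The volatility we construct depends on the running minimum and need not be bounded. We have shown that (\ref{sde}) has a weak solution that fits the curves, and we make no claim that the solution is unique. The corresponding characterization under a prescribed bound on the volatility is not addressed here.

\vskip0.5in
\noindent{\Large\bf References}
\vskip0.25in

\rf{Black, F. and Cox, J. (1976) {\it Valuing Corporate Securities: Some Effects of Bond Indenture Provisions}, Journal of Finance, 31, 351-367.}

\rf{Brigo, D. and Tarenghi, M. (2005) {\it Credit Default Swap Calibration and Counterparty Risk Valuation with a Scenario based First Passage Model}, working paper, arXiv:0912.3031.}

\rf{Brunick, G. and Shreve, S. (2013) {\it Mimicking an It\^o Process by a Solution of a Stochastic Differential Equation}, Annals of Applied Probability, 23, 1584-1628.}

\rf{Doshi, H. (2011) {\it The Term Structure of Recovery Rates}, working paper, McGill University.}

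\rf{Dupire, B. (1994) {\it Pricing with a Smile}, Risk, 7, 18-20.}

\rf{Figalli, A. (2008) {\it Existence and Uniqueness of Martingale Solutions for SDEs with Rough or Degenerate Coefficients}, Journal of Functional Analysis, 254, 109-153.}

\rf{Finkelstein, V., Lardy, J.P., Pan, G., Ta, T. and Tierney, J. (2002) {\it CreditGrades Technical Document}, edited by C. Finger.}

\rf{Giesecke, K. (2006) {\it Default and Information}, Journal of Economic Dynamics and Control, 30, 2281-2303.}

\rf{Hambly, B., Mariapragassam, M. and Reisinger, C. (2016) {\it A Forward Equation for Barrier Options under the Brunick \& Shreve Markovian Projection}, Quantitative Finance, 16, 827-838.}

\rf{Karlin, S. (1968) {\it Total Positivity}, Stanford University Press.}

\rf{Lee, P., Wise, M. and Bhansali, V. (2002) {\it Debt Subordination and The Pricing of Credit Default Swaps}, arXiv:cond-mat/0212349.}

\rf{Merton, R. (1974) {\it On the Pricing of Corporate Debt: The Risk Structure of Interest Rates}, Journal of Finance, 29, 449-470.}

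\rf{Overbeck, L. and Schmidt, W. (2005) {\it Modeling Default Dependence with Threshold Models}, Journal of Derivatives, 12(4), 10-19.}

\rf{Pan, G. (2001) {\it Equity to Credit Pricing}, Risk, 99-102, November.}

\rf{Revuz, D. and Yor, M. (1999) {\it Continuous Martingales and Brownian Motion}, third edition, Springer.}

\rf{Rogers, L.C.G. (1993) {\it The Joint Law of the Maximum and Terminal Value of a Martingale}, Probability Theory and Related Fields, 95, 451-466.}

\rf{Schl\"afer, T. and Uhrig-Homburg, M. (2014) {\it Is Recovery Risk Priced?}, Journal of Banking and Finance, 40, 257-270.}

\rf{Spoida, P. (2014) {\it Characterization of Market Models in the Presence of Traded Vanilla and Barrier Options}, arXiv:1411.4193.}

\rf{Trevisan, D. (2016) {\it Well-posedness of Multidimensional Diffusion Processes with Weakly Differentiable Coefficients}, Electronic Journal of Probability, 21, paper 22.}

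\rf{Unal, H., Madan, D. and G\"untay, L. (2003) {\it Pricing the Risk of Recovery in Default with Absolute Priority Rule Violation}, Journal of Banking and Finance, 27, 1001-1025.}

\rf{Vallois, P. (1994) {\it Sur la loi du maximum et du temps local d'une martingale continue uniform\'ement int\'egrable}, Proceedings of the London Mathematical Society, 69, 399-427.}

\rf{Vrins, F. and Brigo, D. (2026) {\it Exact Calibration of Structural Models via Time-Change}, arXiv:2609.12666.}

\end{document}
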